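\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the additive divisor problem in mean:\\ a proof without spectral sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simple proof of Suvitie's estimate
\[
\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}d(n+l)d(n+l+f)-\textrm{main term}\bigg|^{2}
\ll N^{2+\eps}+N^{1+\eps}LF,
\]
valid for $1\le L\le N$ and $1\le F\ll N$. It needs no Kloosterman sums, large sieve inequalities, moments of $L$-functions or hypergeometric functions. From spectral theory we use only that the modular group has no exceptional eigenvalues. The same argument proves the corresponding bound for Maass forms, which Suvitie conjectured.
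\end{abstract}

\section{Introduction}

The binary additive divisor problem asks for the size of
\[
\Delta_f(x)=\sum_{n\le x}d(n)d(n+f)-\int_0^xM_f(u)\,du,
\]
where
\[
M_f(x)=\sum_{q=1}^\infty\frac{c_q(f)}{q^2}\,\Lambda\Big(\frac{x+f}{q^2}\Big)\Lambda\Big(\frac{x}{q^2}\Big),
\qquad \Lambda(x)=\log x+2\gamma,
\]
and $c_q$ is the Ramanujan sum. Its history, which begins with Ingham and Estermann, is told by Motohashi \cite{Mo}. Our main term is his. Indeed, the identity $\sum_qc_q(f)q^{-2-\beta}=\sigma_{-1-\beta}(f)/\zeta(2+\beta)$ gives
\[
fM_f(fx)=\Big(\log\frac xf+2\gamma+2\partial_\beta\Big)\Big(\log\frac{x+1}f+2\gamma+2\partial_\beta\Big)
\frac{\sigma_{1+\beta}(f)}{\zeta(2+\beta)}\bigg|_{\beta=0},
\]
which expands to $6\pi^{-2}m(x;f)$ in the notation of \cite[(1.12)]{Mo}.

Jutila \cite{Ju2} estimated the analogous sums over cusp form coefficients in mean square over the shift. Prompted by this, Suvitie \cite{Su1} proved the following theorem for $F\ll N^{1-\eps}$. We write $n\sim N$ for $N<n\le 2N$.

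\begin{thm}[Main theorem]\label{main}
If $N\ge1$, $1\le L\le N$ and $1\le F\ll N$, then
\begin{align*}
S&=\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}d(n+l)d(n+l+f)-\frac6{\pi^2}\int_{(L+n)/f}^{(2L+n)/f}m(x;f)\,dx\bigg|^2\\
&\ll N^{2+\eps}+N^{1+\eps}LF.
\end{align*}
\end{thm}

The only earlier proof known to us is hers. It starts from Motohashi's explicit formula \cite[Theorem 3]{Mo}, which rests on Kuznetsov's sum formulas, and treats the three parts of the spectrum in turn. This takes the spectral large sieve in short intervals and its continuous analogue, the fourth moment of Hecke $L$-functions, the fourth and twelfth moments of $\zeta$, and Deligne's bound.

We use none of these results. We realize smoothed versions of $\Delta_f$ as the Fourier coefficients of one function on $SL_2(\mathbb Z)\backslash SL_2(\mathbb R)$ and bound its $L^2$-norm by Parseval's formula. This bound is sharp when the shift is comparable with the variable. One application of the resolvent of the Casimir operator carries it over to all smaller shifts, and a count of lattice points in a triangle leads back to the Fourier coefficients.

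For cusp forms the argument is shorter still.

\begin{thm}\label{cusp}
Let $\lambda(n)$ be the normalized Hecke eigenvalues of a fixed holomorphic or Maass cuspidal eigenform for $SL_2(\mathbb Z)$. If $N\ge1$, $1\le L\le N$ and $1\le F\ll N$, then
\[
\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}\lambda(n+l)\lambda(n+l+f)\bigg|^2\ll N^{2+\eps}+N^{1+\eps}LF.
\]
\end{thm}

A version of the holomorphic case is in \cite{Su1}. The Maass case is conjectured there, and was obtained in restricted ranges in \cite{Su2} by the circle method.

Several of our ideas are borrowed. Closest in method is the paper of Blomer and Harcos \cite{BH}, who obtain cuspidal shifted convolution sums from a product of two vectors prescribed in the Kirillov model. Making a product of Eisenstein series square-integrable by subtracting a further Eisenstein series is a known device; see \cite{Za}, and \cite{VT}, \cite{Ju1} for the divisor problem. The use of an $L^\infty\times L^2$ bound for the product follows Bernstein and Reznikov \cite{BR}. Continuation by the resolvent is Selberg's idea \cite{Se}, made quantitative by Goldfeld and Sarnak \cite{GS}. Lemma \ref{restrict} combines Sobolev's inequality with a count in the manner of \cite[Lemma 2.10]{Iw}. What we add is Lemma \ref{mean}, which joins these steps with a loss of only $N^\eps$.

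\section{Notation and auxiliary lemmas}

We write $e(x)=e^{2\pi ix}$ and $s=\sigma+i\tau$. The small number $\eps>0$ may change from line to line. Implied constants may depend on $\eps$ and on fixed test functions.

\subsection{The modular group}

Let $G=SL_2(\mathbb R)$, $\Gamma=SL_2(\mathbb Z)$, $K=SO(2)$ and
\[
\nn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\bar\nn(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
For $g\in G$ we write $g=\nn(u)\ba(y)k$ with $k\in K$, and $w=(w_1,w_2)$ for the bottom row of $g$, so that $|w|=y^{-1/2}$. The Haar measure is $y^{-2}du\,dy\,dk$, and the set $\mathfrak S=\{0\le u\le1,\ y\ge1/2\}$ covers $\Gamma\backslash G$. Let $\HH$ be the space of functions of mean zero in $L^2(\Gamma\backslash G)$, with norm $\|\cdot\|$.

Let $X,H,Y$ be the derivatives at $u=0$ of right translation by $\nn(u)$, $\ba(e^u)$, $\bar\nn(u)$, and let $\Omega=H^2-H+XY$ be the Casimir operator. We quote the following standard fact: \emph{$\Omega$ extends from the smooth vectors of $\HH$ to a self-adjoint operator with spectrum in $(-\infty,-1/4]\cup[30,\infty)$.} The first interval comes from the Laplacian, which has no exceptional eigenvalues \cite[Chapter 11]{Iw}. The second contains the values $\nu(\nu-1)$ given by the holomorphic cusp forms of weight $2\nu\ge12$; see also \cite[\S\S1--2]{BH}. Since $s(s-1)=(s-\frac12)^2-\frac14$ has imaginary part $(2\sigma-1)\tau$, it follows that
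\begin{equation}\label{resolvent}
\big\|(\Omega-s(s-1))^{-1}\big\|\ll|s|^{-1}\qquad(\tfrac12+\eps\le\sigma\le2).
\end{equation}

\subsection{The Eisenstein series}

We recall the classical Fourier expansion in the form that we need. For a Schwartz function $v$ put $\check v(x)=\int v(t)e(tx)\,dt$ and
\[
\phi_{v,\alpha}(w)=|w_1|^{-1-\alpha}\,\check v(w_2/w_1),\qquad
E_{v,\alpha}(g)=\frac12\sum_{\mathbf m\in\mathbb Z^2\setminus0}\phi_{v,\alpha}(\mathbf mg).
\]
With the value $0$ at $w_1=0$, the function $\phi_{v,\alpha}$ is smooth, even and homogeneous on $\mathbb R^2\setminus0$. The series converges for $\Re\alpha>1$ and is $\Gamma$-invariant. Let $v_{g,\alpha}(t)=\int\phi_{v,\alpha}((1,x)g)e(-tx)\,dx$, so that $v_{1,\alpha}=v$. Poisson summation in the second coordinate of $\mathbf m$ gives
\begin{equation}\label{fourier}
\begin{split}
E_{v,\alpha}(g)={}&\zeta(1+\alpha)\phi_{v,\alpha}(w)+\zeta(\alpha)v_{g,\alpha}(0)\\
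&+y^{(1-\alpha)/2}\sum_{n\ne0}\sigma_{-\alpha}(|n|)v_{k,\alpha}(ny)e(nu).
\end{split}
\end{equation}
By partial integration $v_{k,\alpha}(t)$ is entire in $\alpha$ for $t\neq 0$ and decays rapidly in $t$, so the last sum is entire. For $\Re\alpha>0$ the substitution $\xi=1/(zw_1)$, where $z$ is the first coordinate of $(1,x)g$, gives
\begin{equation}\label{const}
v_{g,\alpha}(0)=y^{(1-\alpha)/2}v_{k,\alpha}(0)=|w_1|^{\alpha-1}\int|\xi|^{\alpha-1}\check v(w_2/w_1-\xi)\,d\xi\qquad(w_1\ne0).
\end{equation}
In particular the residue of $E_{v,\alpha}(g)$ at $\alpha=1$ is $v(0)$, independently of $g$.

Now let $v\in C_c^\infty(0,\infty)$. By the functional equation of $\zeta$, the Fourier transform of $\zeta(\alpha)|\xi|^{\alpha-1}$ is $\zeta(1-\alpha)|t|^{-\alpha}$ for $0<\alpha<1$. Hence the first two terms in \eqref{fourier} add up to
\[
\frac1{|w_1|}\int v(t)e(tw_2/w_1)\Big(\zeta(1+\alpha)|w_1|^{-\alpha}+\zeta(1-\alpha)(|w_1|/t)^\alpha\Big)dt.
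\]
This is regular at $\alpha=0$. There we drop the index $\alpha$ and obtain $E_v=C_v+E_v^*$ with
\begin{equation}\label{Ev}
C_v=\frac1{|w_1|}\int v(t)\Lambda\Big(\frac t{w_1^2}\Big)e\Big(\frac{tw_2}{w_1}\Big)dt,\qquad
E_v^*=\sqrt y\sum_{n\ne0}d(|n|)v_k(ny)e(nu).
\end{equation}
On $\mathfrak S$ we have $C_v\ll y^{1/2+\eps}$ and $E_v^*\ll y^{-1}$.

On functions of $w$ the operators $X,H,Y$ are $w_1\partial_{w_2}$, $\frac12(w_1\partial_{w_1}-w_2\partial_{w_2})$ and $w_2\partial_{w_1}$. Applying them to $\phi_{v,\alpha}$ or $E_{v,\alpha}$ therefore amounts to applying
\begin{equation}\label{lie}
2\pi it,\qquad t\partial_t+\frac{1-\alpha}2,\qquad-\frac1{2\pi i}(\partial_tt\partial_t-\alpha\partial_t)
\end{equation}
to $v$. By continuation this holds, with $\alpha=0$, for $E_v$ and hence for its constant term $C_v$.

\subsection{The lemmas}

For functions $V(t_1,t_2)$ we write $h=t_1-t_2$ and $\partial_i=\partial/\partial t_i$.

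\begin{lem}\label{Phi}
There is a continuous linear map $V\mapsto\Phi[V]$ from $C_c^\infty((0,\infty)^2)$ to $\HH$, whose values are smooth vectors, with the following properties.
\begin{enumerate}
\item[(a)] For all integers $f\ge1$ and all $y>0$,
\[
\int_0^1\Phi[V](\nn(u)\ba(y))e(-fu)\,du=y\int_0^\infty V((x+f)y,xy)\,d\Delta_f(x).
\]
\item[(b)] The map commutes with $X,H,Y$, if these act on $V$ by
\[
X=2\pi ih,\quad H=t_1\partial_1+t_2\partial_2+1,\quad
Y=-\frac1{2\pi i}(\partial_1t_1\partial_1-\partial_2t_2\partial_2).
\]
\item[(c)] For fixed real-valued $v\in C_c^\infty(0,\infty)$ and all real $\xi$,
\[
\big\|\Phi[v(t_1)v(t_2)t_2^{i\xi}]\big\|\ll(1+|\xi|)^\eps.
\]
\end{enumerate}
\end{lem}

\begin{proof}
First let $V=v_1(t_1)\overline{v_2(t_2)}$. By \eqref{Ev},
\begin{equation}\label{C}
C(w):=C_{v_1}\overline{C_{v_2}}=\sum_{j=0}^2(-\log|w_1|)^j\phi_{p_j,1}(w),
\end{equation}
where $p_j\in C_c^\infty(\mathbb R)$ are defined by the following identity in $c>0$:
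\begin{equation}\label{pj}
\sum_{j=0}^2(-\log c)^jp_j(h)=\int V(t+h,t)\Lambda\Big(\frac{t+h}{c^2}\Big)\Lambda\Big(\frac t{c^2}\Big)dt.
\end{equation}
Let $\EE(g)$ be the constant Laurent coefficient at $\beta=0$ of
\begin{equation}\label{reg}
\frac12\sum_{\mathbf m\text{ primitive}}(C|w_1|^{-\beta})(\mathbf mg)=\sum_{j=0}^2\partial_\beta^j\,\frac{E_{p_j,1+\beta}(g)}{\zeta(2+\beta)}.
\end{equation}
By \eqref{fourier}, \eqref{const} and Cauchy's formula on $|\beta|=1/2$, we have $\EE=C+O(y^{1/4})$ on $\mathfrak S$. Hence
\begin{equation}\label{diff}
E_{v_1}\overline{E_{v_2}}-\EE=E_{v_1}\overline{E_{v_2}^*}+E_{v_1}^*\overline{C_{v_2}}+O(y^{1/4})
\end{equation}
there. This function is $O(y^{1/4})$, hence square-integrable, and we define $\Phi[V]$ by subtracting its mean. For fixed supports the implied constant is bounded by a product of $C^A$-norms of $v_1$ and $v_2$, for some $A$. So by the kernel theorem $\Phi$ extends to all $V$, continuously for the norm $\sup_{\mathfrak S}y^{-1/4}|\Phi|$, and it suffices to check (a) and (b) for products.

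(a) At $g=\nn(u)\ba(y)$ we have $C_v=0$ and $v_k=v$. Thus the $f$th Fourier coefficient of $E_{v_1}\overline{E_{v_2}}$ is $y\sum_nd(n+f)d(n)V((n+f)y,ny)$. By \eqref{fourier}, that of $E_{p,1+\beta}/\zeta(2+\beta)$ is $p(fy)\sum_qc_q(f)q^{-2}(q\sqrt y)^{-\beta}$. Taking $c=q\sqrt y$ and $t=xy$ in \eqref{pj}, we see that the coefficient of $\EE$ is $y\int V((x+f)y,xy)M_f(x)\,dx$.

(b) For $E_{v_1}\overline{E_{v_2}}$ and for $C$ this is \eqref{lie} and Leibniz's rule. Differentiating the factor $|w_1|^{-\beta}$ in \eqref{reg} produces $-\beta$ times the same series with $C$ replaced by $0$, $C/2$ or $Cw_2/w_1$. These again have the shape \eqref{C}, so the polar part of the new series is independent of $g$. Thus (b) holds up to additive constants, and these vanish because both sides have mean zero. In particular all derivatives of $\Phi[V]$ lie in $\HH$.

(c) Take $v_1=v$, $v_2=vt^{-i\xi}$ and $T=1+|\xi|$. In \eqref{pj} no derivative in $h$ falls on $v_2$, so the $O$-term in \eqref{diff} is uniform in $\xi$. Let $p$ be any of the functions $(v_2)_k$, $\check v_2$, $(v_2\Lambda)^\vee$. Plancherel's formula gives $\|p\|_2\ll1$ and $\|xp(x)\|_2\ll T^{O(1)}$. Here we use that $\|(v_2)_k\|_2^2$ is half the integral of $|\phi_{v_2,0}|^2$ over the unit circle, and so does not depend on $k$. By H\"older's inequality,
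\[
\int|p(x)|^2(1+|x|)^{2\eps}dx\ll T^{O(\eps)}.
\]
Now $E_{v_1}\ll y^{1/2+\eps}$ and Parseval's formula in $u$ give
\[
\int_{\mathfrak S}|E_{v_1}E_{v_2}^*|^2\ll\sum_{n\ge1}\frac{d(n)^2}{n^{1+2\eps}}\int_K\int|(v_2)_k(t)|^2|t|^{2\eps}dt\,dk\ll T^{O(\eps)}.
\]
Finally, with $x=w_2/w_1$ we have $w_1^{-2}=y(1+x^2)$, and $dk$ is proportional to $dx/(1+x^2)$. Hence $\int_K|C_{v_2}|^2dk\ll y^{1+\eps}T^{O(\eps)}$, and $E_{v_1}^*\ll y^{-1}$ settles the remaining term of \eqref{diff}.
\end{proof}

On $t_1>t_2$ we use the coordinates $h,r>0$ given by
\[
t_1=h\cosh^2(r/2),\qquad t_2=h\sinh^2(r/2).
\]
Then $\partial_1+\partial_2=2(h\sinh r)^{-1}\partial_r$, and (b) gives
\begin{equation}\label{casimir}
H=h\partial_h+1,\qquad
\Omega=(\partial_1+\partial_2)t_1t_2(\partial_1+\partial_2)=\partial_r^2+\coth r\,\partial_r.
\end{equation}
This suggests the test functions
\[
V_s(\psi,\chi)=\psi(h)\chi(r)(he^r)^{-s},
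\]
where $\psi\in C_c^\infty(0,\infty)$, and $\chi$ is smooth and vanishes near $r=0$. Fix a smooth $\theta$ supported in $[0,2]$ with $\sum_{j\in\mathbb Z}\theta(r-j)=1$.

\begin{lem}\label{mean}
If $\chi,\chi'\ll e^{-ar}$, then the series
\[
P_s(\psi,\chi)=\sum_{j\ge-1}\Phi[\theta(r-j)V_s(\psi,\chi)]
\]
converges in $\HH$ to a holomorphic function on $\sigma>1-a$. Locally uniformly in $\sigma$,
\begin{equation}\label{ms}
\int_{-T}^T\|P_s(\psi,\chi)\|^2d\tau\ll T^{1+\eps}\qquad(T\ge1).
\end{equation}
\end{lem}

\begin{proof}
Integrating (b), we see that right translation by $\ba(y)$ and $\nn(u)$ takes $\Phi[V]$ to $\Phi[yV(yt_1,yt_2)]$ and $\Phi[e(uh)V]$. Both translations are unitary. Therefore
\begin{equation}\label{mult}
\|\Phi[V(t_1/R,t_2/R)]\|=R\|\Phi[V]\|,\qquad\|\Phi[\varphi(h)V]\|\le\sup|\varphi|\cdot\|\Phi[V]\|
\end{equation}
for $R>0$ and $\varphi\in C_c^\infty(\mathbb R)$. The second relation follows from Fourier inversion for $\varphi$ and Stone's theorem for the group $\nn(u)$.

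Consider the $j$th term, and put $R=e^j$ and $\omega(r)=\theta(r-j)\chi(r)e^{-\sigma r}$, so that $\omega,\omega'\ll R^{-a-\sigma}$. By \eqref{mult} we may omit the factor $h^{-s}$, which leaves $\Phi[\psi\omega e^{-i\tau r}]$. On the support of $\psi\omega$ we have $t_1,t_2\asymp R$, so $v(t_1/R)v(t_2/R)=1$ there for a suitable $v$ independent of $j$. Let $z=\log(t_2/h)=2\log\sinh(r/2)$ and
\[
\mu(\xi)=\Phi[\psi(h)v(t_1/R)v(t_2/R)e^{i\xi z}].
\]
Since $e^{i\xi z}=h^{-i\xi}t_2^{i\xi}$, property (c) and \eqref{mult} give $\|\mu(\xi)\|\ll R(1+|\xi|)^\eps$.

It remains to pass from the variable $z$ to $r$; note that $dz/dr\asymp1$ on the support of $\chi$. Let $b:[-T,T]\to\HH$ have $L^2$-norm $1$. Fourier inversion of $\omega e^{-i\tau r}$ as a function of $z$ gives
\[
I:=\int_{-T}^T\big\langle\Phi[\psi\omega e^{-i\tau r}],b(\tau)\big\rangle d\tau=\int\langle\mu(\xi),\hat B(\xi)\rangle\,d\xi,
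\]
where
\[
B(z)=\overline{\omega(r)}\int_{-T}^Tb(\tau)e^{i\tau r}d\tau,\qquad\hat B(\xi)=\frac1{2\pi}\int B(z)e^{i\xi z}dz.
\]
By Plancherel's formula, first in $z$ and then in $r$,
\[
\int\Big(1+\frac{\xi^2}{T^2}\Big)\|\hat B\|^2d\xi\ll\int\big(\|B\|^2+T^{-2}\|B'\|^2\big)dz\ll R^{-2a-2\sigma}.
\]
Hence, by Cauchy's inequality,
\[
|I|^2\ll R^{-2a-2\sigma}\int\frac{\|\mu(\xi)\|^2}{1+\xi^2/T^2}\,d\xi\ll R^{2(1-a-\sigma)}T^{1+\eps}.
\]
So the $j$th term has $L^2$-norm $\ll e^{(1-a-\sigma)j}T^{1/2+\eps}$ on $|\tau|\le T$, and we may sum over $j$. The terms are entire in $s$, so convergence in mean square implies locally uniform convergence.
\end{proof}

\begin{lem}\label{restrict}
For $F,T\ge1$ and every smooth vector $\Phi\in\HH$,
\[
\int_{1/(2F)}^\infty\int_0^1|\Phi(\nn(u)\ba(y))|^2\,\frac{du\,dy}{y^2}\ll(F+T)\big(\|\Phi\|^2+T^{-2}\|Y\Phi\|^2\big).
\]
\end{lem}

\begin{proof}
The fundamental theorem of calculus and Cauchy's inequality give
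\[
|\Phi(g)|^2\le2T\int_0^{1/T}\big(|\Phi|^2+T^{-2}|Y\Phi|^2\big)(g\bar\nn(z))\,dz.
\]
In the coordinates $\nn(u)\ba(y)\bar\nn(z)$ the Haar measure is proportional to $y^{-2}du\,dy\,dz$. It therefore suffices to show that an orbit $\Gamma g$ has at most $1+2F/T$ points with $0\le u<1$, $y\ge1/(2F)$ and $0\le z\le1/T$.

Such a point is determined by its bottom row $y^{-1/2}(z,1)$. This is a primitive vector of the unimodular lattice $\mathbb Z^2g$, and it lies in the triangle $0\le Tw_1\le w_2\le\sqrt{2F}$ of area $F/T$. Order these vectors by slope. Consecutive ones form with the origin non-overlapping triangles of area at least $1/2$, and the claim follows.
\end{proof}

\section{Proofs of the results}

\subsection{Theorem \ref{main}}

The point $((x+f)y,xy)$ in (a) has coordinates $h=fy$ and $r=r_f(x):=2\operatorname{arsinh}\sqrt{x/f}$. For $f\sim F$ and $N\le x\le5N$ we have
\begin{equation}\label{rf}
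r_f(x)\gg1,\qquad e^{r_f(x)}\asymp N/F,\qquad r_f'(x)\asymp1/N.
\end{equation}
Fix a smooth $\chi$ that vanishes near $0$ and equals $1$ on $[r_0,\infty)$, where $r_0>0$ is a constant below all these values $r_f(x)$. Put
\[
Z_f(s)=\int_0^\infty\chi(r_f(x))e^{-sr_f(x)}d\Delta_f(x)\qquad(\sigma>1).
\]
We first show that $Z_f$ continues holomorphically to $\sigma>1/2$, and that
\begin{equation}\label{Z}
\sum_{f\sim F}\int_{-T}^T|Z_f(s)|^2d\tau\ll F(F+T)T^{1+\eps}\qquad(\tfrac12+\eps\le\sigma\le2,\ T\ge1).
\end{equation}

By \eqref{casimir},
\begin{equation}\label{OV}
(\Omega-s(s-1))V_s(\psi,\chi)=sV_s(\psi,\chi_1)+V_s(\psi,\chi_2),
\end{equation}
where $\chi_1=(1-\coth r)\chi-2\chi'$ and $\chi_2=\chi''+\chi'\coth r$. Both of these satisfy the hypothesis of Lemma \ref{mean} with $a=2$, while $\chi$ does so with $a=0$. In $XY=\Omega-(H^2-H)$ the terms $s(s-1)$ cancel, and we get
\begin{equation}\label{YV}
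\begin{split}
2\pi i\,YV_s(\psi,\chi)={}&sV_s(\psi/h,\chi_1)+V_s(\psi/h,\chi_2)\\
&+2sV_s(\psi',\chi)-V_s(h\psi''+2\psi',\chi).
\end{split}
\end{equation}
Let $2\pi iQ_s$ be the right side of \eqref{YV} with $P_s$ in place of $V_s$.

Let $\sigma>1$, and let $P^J$ be the partial sum over $j\le J$ of $P_s(\psi,\chi)$. We apply \eqref{OV} and \eqref{YV} with $\chi\sum_{j\le J}\theta(r-j)$ in place of $\chi$. The terms containing derivatives of the cut-off are supported in $[J,J+2]$, so their images under $\Phi$ tend to zero by the estimate for one term in Lemma \ref{mean}. Thus $YP^J\to Q_s$ and, as $\Omega$ is closed,
\[
P_s(\psi,\chi)=(\Omega-s(s-1))^{-1}\big(sP_s(\psi,\chi_1)+P_s(\psi,\chi_2)\big).
\]
This formula continues $P_s(\psi,\chi)$ to $\sigma>1/2$, for every $\psi$. By \eqref{resolvent}, the bound \eqref{ms} remains true for $\frac12+\eps\le\sigma\le2$. Consequently $Q_s$ also continues, and
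\begin{equation}\label{PQ}
\int_{-T}^T\big(\|P_s(\psi,\chi)\|^2+T^{-2}\|Q_s\|^2\big)d\tau\ll T^{1+\eps}.
\end{equation}

Fix $\psi\ne0$ supported in $[1,2]$. For a smooth vector $\Phi$ let $y\Phi_f(y)$ be the $f$th Fourier coefficient of $\Phi(\nn(u)\ba(y))$. By Lemma \ref{restrict} and Bessel's inequality, the map $(\Phi,T^{-1}Y\Phi)\mapsto(\Phi_f)_{f\sim F}$ extends to an operator
\[
\HH\oplus\HH\to\bigoplus_{f\sim F}L^2([1/f,2/f],dy)
\]
of norm $\ll(F+T)^{1/2}$. Applying (a) to $P^J$, we see that for $\sigma>1$ it sends $(P_s(\psi,\chi),T^{-1}Q_s)$ to the functions $\psi(fy)(fy)^{-s}Z_f(s)$. Hence $Z_f$ continues to $\sigma>1/2$, and the relation persists there. Since $\int|\psi(fy)|^2(fy)^{-2\sigma}dy\asymp1/F$, the bound \eqref{Z} follows from \eqref{PQ}.

The rest is a routine use of Perron's and Plancherel's formulas. Let $\delta=c/N$ with a small constant $c>0$, and put
\[
D_f(x)=\frac1{2\pi i}\int_{(2)}Z_f(s)\,\frac{e^{\delta s}-1}{\delta s}\,\frac{e^{sr_f(x)}}s\,ds\qquad(N\le x\le\tfrac92N).
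\]
Up to a constant depending only on $f$, this is an average of $\Delta_f(x')$ over $r_f(x)\le r_f(x')\le r_f(x)+\delta$. By \eqref{rf} this range lies in $[x,x+\frac12]$. Put $L_1=\lfloor L\rfloor$ and $L_2=\lfloor2L\rfloor$. As $M_f\ll N^\eps$ on $[N,5N]$, the expression inside the square in $S$ is
\[
\Delta_f(n+2L)-\Delta_f(n+L)=D_f(x+L_2)-D_f(x+L_1)+O(N^\eps)
\]
for every $x\in[n,n+\frac12)$. Hence
\[
S\ll\sum_{f\sim F}\int_N^{2N+1/2}|D_f(x+L_2)-D_f(x+L_1)|^2dx+N^{1+\eps}F.
\]

By \eqref{Z} the integrand in $D_f$ is absolutely integrable on vertical lines, uniformly for $\frac12+\eps\le\sigma\le2$, so we may move the contour to $\sigma=\frac12+\eps$. Write $D_f=D_f^-+D_f^+$ according as $|\tau|\le N/L$ or not. Since $L_2-L_1\le2L$, the last integral is
\begin{align*}
&\ll\int_N^{9N/2}\big(L^2|(D_f^-)'(x)|^2+|D_f^+(x)|^2\big)dx\\
&\ll N\Big(\frac NF\Big)^{1+2\eps}\int_{-\infty}^\infty|Z_f(s)|^2\min\Big(\frac LN,\frac1{|\tau|},\frac N{\tau^2}\Big)^2d\tau,
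\end{align*}
by \eqref{rf} and Plancherel's formula in the variable $r_f(x)$. We sum over $f$ and apply \eqref{Z} with $T=2^jN/L$ for $j\ge0$. This gives
\[
S\ll N^{2+\eps}\sum_TT^\eps\Big(1+\frac FT\Big)\min\Big(1,\frac NT\Big)^2+N^{1+\eps}F
\ll N^{2+\eps}+N^{1+\eps}LF,
\]
as required. \qed

\subsection{Theorem \ref{cusp}}

The Kirillov model of the given form attaches to each $v\in C_c^\infty(0,\infty)$ a smooth vector $E_v$ with
\[
E_v(\nn(u)\ba(y))=\sqrt y\sum_{n\ge1}\lambda(n)v(ny)e(nu).
\]
Its norm is a constant multiple of $\|v\|_2$, and its supremum is bounded by a Sobolev norm of $v$; see \cite[\S2]{BH}. Let $\Phi[v_1(t_1)\overline{v_2(t_2)}]$ be $E_{v_1}\overline{E_{v_2}}$ minus its mean, and extend $\Phi$ to all $V$ as before. Then (a) holds with $\Delta_f(x)=\sum_{n\le x}\lambda(n)\lambda(n+f)$, and (c) follows from $\|E_{v_1}\overline{E_{v_2}}\|\le\sup|E_{v_1}|\cdot\|E_{v_2}\|$.

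The operators $X$ and $H$ act on $v$ as before. If the Casimir eigenvalue is $-\frac14-\kappa^2$, then $Y$ acts as $-(2\pi i)^{-1}(\partial_tt\partial_t+\kappa^2/t)$. This adds $4\kappa^2/\sinh^2r$ to $\Omega$ in \eqref{casimir}, and hence adds $4\kappa^2\chi/\sinh^2r$ to $\chi_2$, which still satisfies the hypothesis of Lemma \ref{mean} with $a=2$.

The series $Z_f$ converges absolutely for $\sigma>1$, because $\sum_{n\le x}\lambda(n)^2\ll x$. The error $O(N^\eps)$ in passing to $D_f$ came from $M_f$ alone and is now absent. The rest of the proof is unchanged. \qed

\end{document}
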